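# A short proof of time-uniform convergence for Diffusion Monte Carlo, with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caffarel, Del Moral and de Montella proved that, under Lyapunov conditions on a possibly non-compact space, Diffusion Monte Carlo with $N$ walkers has $L^p$ error $O(N^{-\beta/2})$ uniformly in time, for some $\beta\in(0,1]$. We give a short proof whose only outside ingredient is the Marcinkiewicz–Zygmund inequality. It needs fewer hypotheses, covers more test functions, and gives $\beta=1$. The whole argument takes place in one convex set of probability measures, which the exact flow preserves and the particle system rarely leaves.

## 1. Introduction

### Setting

Let $E$ be a measurable space and $\eta_0$ a probability measure on it. Let
$$P_n(x,dy)=m_n(x,y)\,\nu(dy),\qquad n\ge1,$$
be Markov kernels, and let $G_n$, $n\ge0$, be bounded, strictly positive measurable functions. Put
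$$Q_nf=G_{n-1}P_nf,\qquad Q_{k,n}=Q_{k+1}\cdots Q_n,\qquad Q_{n,n}=\mathrm{Id}.$$
The Feynman–Kac flow is $\eta_n=\Phi_n(\eta_{n-1})$, where
$$\Psi_n(\mu)(f)=\frac{\mu(G_nf)}{\mu(G_n)},\qquad \Phi_n(\mu)=\Psi_{n-1}(\mu)P_n .$$

Diffusion Monte Carlo approximates $\eta_n$ by $\eta_n^N=\frac1N\sum_{i=1}^N\delta_{\xi_n^i}$. The walkers $\xi_0^i$ are i.i.d. with law $\eta_0$. At time $n$, walker $i$ is kept with probability $e_nG_n(\xi_n^i)$ and is otherwise replaced by a sample from $\Psi_n(\eta_n^N)$. It then moves according to $P_{n+1}$. The tuning parameter $e_n\ge0$ may depend on $\eta_n^N$, subject to $e_nG_n(\xi_n^i)\le1$. We use only the following property of this transition.

> **(S)** Given the past, $\xi_n^1,\dots,\xi_n^N$ are independent, and the average of their conditional laws is $\Phi_n(\eta_{n-1}^N)$.

We write $\|Z\|_p=(\mathbb E|Z|^p)^{1/p}$.

### Previous results

Time-uniform error bounds go back to Del Moral and Guionnet [5] and Del Moral and Miclo [7]. Their global mixing conditions rarely hold on non-compact spaces. In continuous time, Journel and Rousset [9] give a streamlined proof of the rate $N^{-1/2}$, assuming stability that is uniform in the initial condition.

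Under drift conditions and local mixing, stability of the exact flow was proved by Whiteley [12] and by Del Moral, Horton and Jasra [6]. Time-uniform bounds on the asymptotic variance appear in [8, 12]. For sequential Monte Carlo samplers, Whiteley [11] derives $L^p$ bounds from drift conditions and inverse moments of the particle normalizations.

The result we reprove is the main theorem of Caffarel, Del Moral and de Montella [2, Theorem 1]. Under Lyapunov conditions recalled in Section 3, it states that
$$\sup_n\|\eta_n^N(f)-\eta_n(f)\|_p\le CN^{-\beta/2}\quad\text{for some }\beta\in(0,1].$$
The authors ask whether $\beta<1$ can really occur. Their proof, the only one I know, controls a telescoping sum with three tools:

1. the weighted-norm stability theory of [6], namely its Theorem 4.2 and Lemma 3.2;
2. inverse moments of the random denominators, obtained from two auxiliary functions $W$ and $\bar W$;
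3. a Hölder interpolation, which is needed because only small inverse moments are available, and which produces $\beta$.

More recently, Del Moral and Gerber [4] obtained high-probability bounds on non-compact spaces under different hypotheses, which allow unstable kernels. Those bounds hold simultaneously at all times up to a horizon $T$, and carry logarithmic factors in $T$ and $N$.

### The result

Assume there are a measurable $V:E\to[1,\infty)$ with $\eta_0(V)<\infty$, and constants $\epsilon\in(0,1)$ and $b\ge1$, such that the following hold.

- **(A1)** $P_nV\le\epsilon V+b$ for all $n$.
- **(A2)** $G_n(x)\le G_n(y)$ for all $n$, whenever $V(x)>\max\{V(y),b\}$.
- **(A3)** $\nu(V\le b)>0$. For every $r$, the quantities $G_n(x)$ and $m_n(x,y)$ are bounded above and away from zero, uniformly in $n$ and in $x,y\in\{V\le r\}$.

**Theorem 1.** *Assume (A1)–(A3) and let $p\ge2$. There is $C<\infty$ such that, for all $N\ge1$ and all measurable $f$ with $|f|^p\le V$,*
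$$\sup_{n\ge0}\|\eta_n^N(f)-\eta_n(f)\|_p\le\frac C{\sqrt N}.$$

Section 3 checks that Theorem 1 contains [2, Theorem 1] in full, including time-inhomogeneous models, and gives it with $\beta=1$. This rate is optimal, since at $n=0$ the $L^2$ error equals $(\operatorname{Var}_{\eta_0}(f)/N)^{1/2}$.

The proof uses none of the three tools above. We work in a set $\mathcal M=\{\mu:\mu(V^{1/p})\le R\}$.

- On $\mathcal M$, the flow has a Doeblin splitting whose remainder lies again in $\mathcal M$. Stability then follows from two short inductions.
- On $\mathcal M$, the denominators have a deterministic lower bound. Cutting the telescoping sum off outside $\mathcal M$ therefore removes both the inverse moments and the interpolation.

Several ingredients have precedents. The telescoping sum is from [5, 7]. The observation that (A2) makes selection compatible with the drift condition is from the appendix of [2]. Estimates like Lemma 2 appear in [6, 12]. Combining a Doeblin condition with a comparison of total masses is the method of Champagnat and Villemonais [3]; see also [1]. We prove everything we need from these sources.

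The one result we quote is the Marcinkiewicz–Zygmund inequality [10]. For $p\ge2$ there is $B_p<\infty$ such that all independent centred variables $Z_1,\dots,Z_N$ satisfy
$$\mathbb E\Big|\sum_iZ_i\Big|^p\le B_p\,\mathbb E\Big(\sum_iZ_i^2\Big)^{p/2}\le B_pN^{p/2-1}\sum_i\mathbb E|Z_i|^p.\tag{MZ}$$

## 2. Proof of Theorem 1

Put $U=V^{1/p}$. By Jensen's inequality, $P_nU\le(\epsilon V+b)^{1/p}\le\epsilon^{1/p}U+b$. After replacing $\epsilon$ by $\epsilon^{1/p}$, conditions (A1) and (A2) therefore hold for both $U$ and $V$.

Let $E_r=\{U\le r\}$. By (A3), there is $L_r\ge1$ such that
$$L_r^{-1}\le G_n(x)\le L_r,\qquad L_r^{-1}\le m_n(x,y)\le L_r\qquad\text{for all $n$ and all }x,y\in E_r .$$
We have $\nu(E_b)>0$ by (A3), and $\nu(E_b)\le L_b$ because $P_1$ is Markov. Define
$$\pi=\frac{\nu(\,\cdot\cap E_b)}{\nu(E_b)},\qquad R=1+\eta_0(U)+\frac{2b}{1-\epsilon},\qquad \mathcal M=\{\text{probability measures }\mu:\ \mu(U)\le R\}.$$
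The set $\mathcal M$ is convex and contains $\eta_0$ and $\pi$. Note that
$$\pi(U)\le b\le R-1,\qquad 2b\le(1-\epsilon)(R-1).\tag{1}$$
No constant below depends on $k$, $n$, $N$, $\mu$ or $f$.

### Step 1. The flow preserves $\mathcal M$, with room to spare

**Lemma 1.** *There is $\alpha\in(0,1)$ such that the following hold for all $k\ge1$.*

*(a) For every probability measure $\mu$, we have $\Phi_k(\mu)(U)\le\epsilon\mu(U)+2b$. The same holds with $V$ in place of $U$.*

*(b) If $\mu\in\mathcal M$ and $r\ge2R$, then $\Phi_k(\mu)\ge(2L_r)^{-1}\nu(\,\cdot\cap E_r)$.*

*(c) If $\mu\in\mathcal M$, then $\Phi_k(\mu)=\alpha\pi+(1-\alpha)\mu'$ for some $\mu'\in\mathcal M$.*

*In particular, $\Phi_k(\mathcal M)\subset\mathcal M$, and every $\eta_k$ lies in $\mathcal M$.*

*Proof.* Write $G=G_{k-1}$ and $\hat\mu=\Psi_{k-1}(\mu)$. Let $r\ge b$ and $A=\{U>r\}$. By (A2), $G(x)\le G(y)$ for $x\in A$ and $y\notin A$. Integrating in $x$ and $y$ gives
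$$\mu(G1_A)\,\mu(A^c)\le\mu(A)\,\mu(G1_{A^c}).$$
Add $\mu(G1_A)\mu(A)$ to both sides and divide by $\mu(G)$ to get
$$\hat\mu(U>r)\le\mu(U>r)\qquad(r\ge b).\tag{2}$$

(a) Integrating (2) over $r$ gives $\hat\mu(U)\le b+\mu(U)$. Now apply (A1). The argument for $V$ is identical.

(b) By (2) and Markov's inequality, $\hat\mu(E_r)\ge1-R/r\ge1/2$. For $x\in E_r$ we have $P_k(x,\cdot)\ge L_r^{-1}\nu(\,\cdot\cap E_r)$. Integrate this against $\hat\mu$.

(c) Take $\alpha=\min\{\nu(E_b)/(2L_{2R}),\ (1-\epsilon)/R\}$. By (b), $\mu'=(\Phi_k(\mu)-\alpha\pi)/(1-\alpha)$ is a probability measure. By (a) and (1),
$$(1-\alpha)\mu'(U)\le\epsilon R+2b\le R-(1-\epsilon)\le(1-\alpha)R.\qquad\square$$

### Step 2. Total masses are comparable on $\mathcal M$

**Lemma 2.** *There is $H\ge1$ such that, for all $k\le n$, $\mu\in\mathcal M$ and $x\in E$,*
$$\frac{Q_{k,n}1(x)}{\mu(Q_{k,n}1)}\le H\,U(x).$$

*Proof.* Choose $r\ge2R$ so large that $\epsilon+b/r\le1-R/r$. Then put
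$$D=2L_r^2,\qquad s=2D(r^p+b),\qquad H=4DL_s^2 .$$

We use backward induction on $k$. The case $k=n$ is trivial. Suppose the bound holds for some $k\ge1$, and let $\mu\in\mathcal M$. Write
$$G=G_{k-1},\qquad g=\frac{Q_{k,n}1}{\Phi_k(\mu)(Q_{k,n}1)}.$$
Then $\Phi_k(\mu)(g)=1$. Since $\Phi_k(\mu)\in\mathcal M$, the induction hypothesis gives $g\le HU$. The quantity to bound is
$$\frac{Q_{k-1,n}1(x)}{\mu(Q_{k-1,n}1)}=\frac{G(x)}{\mu(G)}\;P_kg(x).\tag{3}$$

*Case $x\notin E_r$.* By (A2), $\mu(G)\ge G(x)\mu(E_r)\ge G(x)(1-R/r)$. By (A1), $P_kg(x)\le H(\epsilon+b/r)U(x)$. By the choice of $r$, (3) is at most $HU(x)$.

*Case $x\in E_r$.* Since $\mu(E_r)\ge1/2$, we have $G(x)/\mu(G)\le D$. Since $s\ge 2R$, Lemma 1(b) gives $\nu(g1_{E_s})\le2L_s$. Outside $E_s$ we have $g\le HU\le HU^2/s\le HV/s$. Hence
$$P_kg(x)\le L_s\,\nu(g1_{E_s})+\frac Hs\,P_kV(x)\le2L_s^2+\frac{H(r^p+b)}s=\frac HD .$$
So (3) is at most $H\le HU(x)$. $\square$

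### Step 3. The flow forgets its starting point in $\mathcal M$

Fix $n$ and $f$ with $|f|\le U$. For $0\le k\le n$ and $\mu\in\mathcal M$, put
$$F_k(\mu)=\frac{\mu(Q_{k,n}f)}{\mu(Q_{k,n}1)}.$$
Then $F_n(\mu)=\mu(f)$ and $F_{k-1}=F_k\circ\Phi_k$. In particular, $F_k(\eta_k)=\eta_n(f)$.

**Lemma 3.** *Let $\rho=1-\alpha/(HR)$. The set $F_k(\mathcal M)$ lies in an interval of length $2R\rho^{n-k}$.*

*Proof.* For $k=n$, take $[-R,R]$. Suppose that $k\ge1$ and that $F_k(\mathcal M)$ lies in an interval $I$. For $\mu\in\mathcal M$, the splitting in Lemma 1(c) gives
$$F_{k-1}(\mu)=tF_k(\pi)+(1-t)F_k(\mu'),\qquad t=\frac{\alpha\,\pi(Q_{k,n}1)}{\Phi_k(\mu)(Q_{k,n}1)}\le1 .$$
Apply Lemma 2 to $\pi$ and integrate against $\Phi_k(\mu)\in\mathcal M$. This gives $t\ge\alpha/(HR)$, that is, $1-t\le\rho$. Both $F_k(\pi)$ and $F_k(\mu')$ lie in $I$. Hence $F_{k-1}(\mu)$ lies in the interval obtained by shrinking $I$ by the factor $\rho$ about the point $F_k(\pi)$. This interval does not depend on $\mu$. $\square$

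Replacing $f$ by $(f-\eta_n(f))/(1+R)$, we assume from now on that $\eta_n(f)=0$, still with $|f|\le U$. Then $F_k(\eta_k)=0$, so
$$|F_k|\le2R\rho^{n-k}\quad\text{on }\mathcal M.\tag{4}$$
Write $F_k(\mu)=\mu(f_k)/\mu(h_k)$, with the deterministic functions
$$f_k=\frac{Q_{k,n}f}{\pi(Q_{k,n}1)},\qquad h_k=\frac{Q_{k,n}1}{\pi(Q_{k,n}1)} .$$
They satisfy
$$h_k\le HU,\qquad \inf_{\mu\in\mathcal M}\mu(h_k)\ge\frac1{HR},\qquad |f_k|\le4HR^2\rho^{n-k}\,U.\tag{5}$$

The first bound is Lemma 2 for $\pi$. The second is Lemma 2 for $\mu$, integrated against $\pi$. For the third, (4) and the first bound give $|\mu(f_k)|\le2HR^2\rho^{n-k}$ on $\mathcal M$. Given $x$, let $u=1/U(x)$. By (1), the measure $\mu_x=(1-u)\pi+u\delta_x$ lies in $\mathcal M$. The third bound now follows from
$$f_k(x)/U(x)=\mu_x(f_k)-(1-u)\pi(f_k).$$

### Step 4. The particle system rarely leaves $\mathcal M$

Put $\bar\eta_0=\eta_0$ and $\bar\eta_k=\Phi_k(\eta_{k-1}^N)$ for $k\ge1$. Let $\Delta_k=\eta_k^N-\bar\eta_k$ be the sampling error at time $k$. By (S) and Lemma 1(a),
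$$\mathbb E\,\eta_k^N(V)\le\epsilon\,\mathbb E\,\eta_{k-1}^N(V)+2b,$$
so $\mathbb E\,\eta_k^N(V)\le\eta_0(V)+2b/(1-\epsilon)$ for all $k$.

Let $g$ be a deterministic function with $|g|\le U$. Apply (MZ), conditionally on the past, to the variables $g(\xi_k^i)$ minus their conditional means. This gives
$$\|\Delta_k(g)\|_p\le\frac{2\,\big(B_p\,\mathbb E\,\eta_k^N(V)\big)^{1/p}}{\sqrt N}\le\frac C{\sqrt N}.\tag{6}$$

Now put $Y_k=\big(\eta_k^N(U)-(R-1)\big)^+$ and $Y_{-1}=0$. Thus $\eta_k^N\in\mathcal M$ exactly when $Y_k\le1$. Lemma 1(a) and (1) give
$$Y_k\le\epsilon Y_{k-1}+|\Delta_k(U)|.$$
This also holds for $k=0$, because $\eta_0(U)\le R-1$. Iterating and using (6), we obtain
$$\sup_k\|Y_k\|_p\le\frac C{\sqrt N}.\tag{7}$$

### Step 5. Telescoping

For $0\le k\le n$, let $T_k=F_k(\eta_k^N)$ if $\eta_k^N\in\mathcal M$, and $T_k=0$ otherwise. Put $T_{-1}=0$. By (4), we always have $|T_k|\le2R\rho^{n-k}$.

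Suppose first that $Y_{k-1}\le1$ and $Y_k\le1$. Then $T_{k-1}=F_k(\bar\eta_k)$; for $k=0$, both sides are zero. Hence $\bar\eta_k(f_k-T_{k-1}h_k)=0$, and
$$T_k-T_{k-1}=\frac{\eta_k^N(f_k-T_{k-1}h_k)}{\eta_k^N(h_k)}=\frac{\Delta_k(f_k)-T_{k-1}\Delta_k(h_k)}{\eta_k^N(h_k)} .$$
By (5), the denominator is at least $1/(HR)$.

Otherwise $Y_{k-1}+Y_k>1$, and we simply use $|T_k-T_{k-1}|\le4R\rho^{n-k}$.

In both cases,
$$|T_k-T_{k-1}|\le C\,|\Delta_k(f_k)|+C\rho^{n-k}\big(|\Delta_k(h_k)|+Y_{k-1}+Y_k\big).$$
By (5), (6) and (7), the right side has $L^p$ norm at most $C\rho^{n-k}/\sqrt N$. Summing over $0\le k\le n$ gives $\|T_n\|_p\le C/\sqrt N$.

Finally, $\eta_n^N(f)=T_n$ when $Y_n\le1$. When $Y_n>1$, we have
$$|\eta_n^N(f)|\le\eta_n^N(U)=Y_n+R-1\le RY_n.$$
Therefore
$$\|\eta_n^N(f)\|_p\le\|T_n\|_p+R\,\|Y_n\|_p\le\frac C{\sqrt N}.$$
Since $\eta_n(f)=0$, Theorem 1 is proved. $\blacksquare$

## 3. The theorem of Caffarel, Del Moral and de Montella

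In [2], $E$ is a locally compact Polish space and the $G_n$ are continuous. A *$Q$-Lyapunov function* is a continuous $\Lambda:E\to[1,\infty)$ with compact sublevel sets such that, for all $n$, $x$ and $y$,
$$P_n\Lambda\le\epsilon\Lambda+c,\qquad Q_n\Lambda\le\Theta\Lambda,\tag{8}$$
$$\big(G_n(x)-G_n(y)\big)\big(1_{K^c}(x)\Lambda(x)-1_{K^c}(y)\Lambda(y)\big)\le0 .\tag{9}$$
Here $\epsilon<1$, $c<\infty$, $K$ is compact, and $\Theta$ is a bounded function vanishing at infinity.

We write $V_0$ and $V$ for the functions called $V$ and $\bar V$ in [2]. The hypotheses of [2, Sections 2.1, 2.2 and 3.1] include the following.

- **(C1)** $V_0$ and $V$ are $\eta_0$-integrable $Q$-Lyapunov functions, and $V_0^\lambda\le V$ for some $\lambda\in2\mathbb N$.
- **(C2)** There is $r_1$ such that, for every $r\ge r_1$, we have $0<\nu(V_0\le r)<\infty$, and $m_n$ is bounded above and away from zero on $\{V_0\le r\}^2$, uniformly in $n$.
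- **(C3)** There is a continuous $W$ with $0<W\le CV_0$ and $Q_nW\ge\chi W$ for all $n$. The positive constant $\chi$ is $\sup_{n,x}P_nG_n(x)$; for time-homogeneous models it may be replaced by its minimum with the leading eigenvalue. Moreover, a negative power of $W$ is dominated by a further $Q$-Lyapunov function $\bar W$.

The remaining hypotheses of [2], such as the Feller property, are not needed.

**Corollary 2** ([2, Theorem 1], with $\beta=1$). *Assume (C1)–(C3) and let $p\ge1$. There is $C<\infty$ such that, for all $N\ge1$ and all measurable $f$ with $f/V_0^{\lambda/(4p)}$ bounded,*
$$\sup_{n\ge0}\|\eta_n^N(f)-\eta_n(f)\|_p\le\frac C{\sqrt N}\,\big\|f/V_0^{\lambda/(4p)}\big\|_\infty .$$

The norm of $f$ on the right, which is necessary by homogeneity, is left implicit in [2].

*Proof.* We check (A1)–(A3) for $V$. Let $c$ and $K$ be as in (8) and (9) for $V$. Choose $b\ge\max\{1,c\}$ so that $V\le b$ on the compact set $K\cup\{V_0\le r_1\}$. Then (A1) holds, and $\nu(V\le b)>0$.

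If $V(x)>\max\{V(y),b\}$, then $x\notin K$, and the second factor in (9) is strictly positive. This gives (A2).

The set $\{V\le r\}$ is compact, so it lies in a sublevel set of $V_0$. Hence (C2) gives the bounds on $m_n$ in (A3). By (8) and (C3), $P_nW\le C'V_0$ with $C'$ independent of $n$. Therefore
$$\frac{\chi W}{C'V_0}\le\frac{Q_nW}{P_nW}=G_{n-1}\le Q_nV\le\|\Theta\|_\infty V .$$
The two outer functions are continuous, positive and independent of $n$. This gives the bounds on $G_n$ in (A3).

Finally, $|f|\le V_0^{\lambda/(4p)}$ implies $|f|^{4p}\le V$. Apply Theorem 1 with exponent $4p$, and use $\|\cdot\|_p\le\|\cdot\|_{4p}$. $\square$

The functions $W$ and $\Theta$ served only to bound $G_n$ locally, uniformly in $n$, and $\bar W$ was not used. For time-homogeneous models these local bounds follow from continuity and positivity of $G$, so all three functions can be dropped.

## 4. Two consequences

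**Ground-state estimates.** Assume (A1)–(A3), and suppose that $P_n=P$ and $G_n=G$ do not depend on $n$. Lemma 3 with $k=0$, applied to $\eta_0,\eta_j\in\mathcal M$, gives
$$|\eta_n(f)-\eta_{n+j}(f)|\le2R\rho^n\qquad\text{for all }|f|\le U.$$
So $\eta_n$ converges in $U$-weighted total variation to a probability measure $\eta_\infty$. Passing to the limit in $\eta_nQ=\eta_n(G)\,\eta_{n+1}$ gives $\eta_\infty Q=\eta_\infty(G)\,\eta_\infty$. By Theorem 1,
$$\|\eta_n^N(f)-\eta_\infty(f)\|_p\le C\big(N^{-1/2}+\rho^n\big)\qquad\text{for }|f|^p\le V .$$
Taking $f$ proportional to $G$ estimates the eigenvalue $\eta_\infty(G)$ at the same rate.

**Coupled harmonic oscillators.** On $\mathbb R^d$, let $P(x,\cdot)=\mathcal N(Ax,B)$ and $G(x)=e^{-x^{\mathsf T}Sx/2}$, where $B$ and $S$ are positive definite and $A^{\mathsf T}SA<S$. Take $V(x)=1+x^{\mathsf T}Sx$. Then
$$PV(x)=1+x^{\mathsf T}A^{\mathsf T}SAx+\operatorname{tr}(SB),$$
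which gives (A1). Condition (A2) holds because $G$ is a decreasing function of $V$. Condition (A3) holds by continuity, with $\nu$ the Lebesgue measure and $b>1$. Hence, if $\eta_0$ has a finite second moment, every bounded observable is approximated at rate $N^{-1/2}$ in every $L^p$ with $p<\infty$, uniformly in time.
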